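\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{otherth}{Theorem}
\renewcommand{\theotherth}{\Alph{otherth}}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\cBn}{\overline{\mathbb{B}}_n}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}

\begin{document}
\title[Integration operators without area functions]{Integration operators between Hardy spaces of the ball, without area functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pau's characterization of the bounded Volterra type operators $J_g:H^p\to H^q$ on the unit ball of $\Cn$, for all $0<p,q<\infty$ and with equivalence of norms. It uses no area functions, tent spaces or factorization. The hardest case, $q<p$, is settled at once for all exponents by comparing two Laplacians and by testing the operator on a vector valued substitute for an outer function.
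\end{abstract}

\maketitle

\section{Introduction and main results}
Write $\Bn$ for the unit ball of $\Cn$, $\Sn$ for its boundary, $\sigma$ for the normalized surface measure, and $R=\sum_k z_k\,\partial/\partial z_k$ for the radial derivative. Each $g$ in the space $H(\Bn)$ of holomorphic functions on $\Bn$ induces the operator
\[
J_gf(z)=\int_0^1 f(tz)\,Rg(tz)\,\frac{dt}{t},\qquad f\in H(\Bn),
\]
which is determined by
\begin{equation}\label{form}
R(J_gf)=f\,Rg,\qquad J_gf(0)=0.
\end{equation}
It goes back to Pommerenke \cite{Pom} in the disc and to Hu \cite{Hu} in the ball. We consider its action on the Hardy spaces $H^p$, $0<p<\infty$, defined by the finiteness of
\[
\|f\|_{H^p}^p=\sup_{0<\rho<1}\int_{\Sn}|f(\rho\zeta)|^p\,d\sigma(\zeta).
\]
The bounded operators $J_g:H^p\to H^q$ were described for $n=1$ by Aleman and Siskakis \cite{AS} and Aleman and Cima \cite{AC}, and for all $n$ by Pau \cite{Pau}; for $p<q$ see also \cite{AvS}. Our purpose is to give a simpler proof of Pau's description, which consists of the next three theorems. Constants added to $g$ do not affect $J_g$, so \emph{we always assume that $g(0)=0$.}

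\begin{theorem}\label{mt1}
For $0<p<\infty$, the operator $J_g:H^p\to H^p$ is bounded exactly when $g\in BMOA$, and $\|J_g\|_{H^p\to H^p}\asymp\|g\|_{BMOA}$.
\end{theorem}

The Lipschitz space $\Lambda(\alpha)$ is defined by the finiteness of
\[
\|g\|_{\Lambda(\alpha)}=\sup_{z\in\Bn}(1-|z|^2)^{1-\alpha}|Rg(z)|.
\]

\begin{theorem}\label{mt2}
Let $0<p<q<\infty$ and $\alpha=n(\frac1p-\frac1q)$.
\begin{enumerate}
\item[(a)] For $\alpha\le1$, the operator $J_g:H^p\to H^q$ is bounded exactly when $g\in\Lambda(\alpha)$, and $\|J_g\|_{H^p\to H^q}\asymp\|g\|_{\Lambda(\alpha)}$.
\item[(b)] For $\alpha>1$, it is bounded only when $J_g=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mt3}
Let $0<q<p<\infty$ and $\frac1r=\frac1q-\frac1p$. The operator $J_g:H^p\to H^q$ is bounded exactly when $g\in H^r$, and $\|J_g\|_{H^p\to H^q}\asymp\|g\|_{H^r}$.
\end{theorem}

The main difficulty is the necessity in Theorem \ref{mt3}. One would like to test $J_g$ on $g^{r/p}$, which in general is not holomorphic. In the disc, factorization gets around this. In the ball, Pau uses this test function when $r/p$ is an integer. For general exponents he distinguishes several ranges, and proves both a generalized area theorem and a holomorphic version of Luecking's embedding theorem \cite{Lue}. Another route is to combine the area theorem with the embeddings of $H^p$ into tent spaces characterized by Lv and Pau \cite{LP}. Related operators are treated in \cite{MPPW,EP} through atomic decompositions and the duality and factorization of tent spaces. The real variable analogue, for paraproducts, was obtained by Shaabani \cite{Sha} through sparse domination of a square function.

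We replace these tools by two elementary facts. The first, Lemma \ref{comp}, says that an inequality between the Laplacians of two logarithmically subharmonic functions implies an inequality between their integral means of every order. It follows Burkholder's method of differential subordination \cite{Bur}; the closest result we know is the inequality of Ba\~nuelos and Os\c{e}kowski \cite{BO} for conformal martingales. The second, Lemma \ref{major}, gives a holomorphic \emph{vector} $F$ with $|F|\ge|g|^{r/p}$ on any given compact set and with the right $H^p$ norm. Its proof is a stopping time argument of the kind familiar from Carleson's embedding theorem and from \cite{CMS}. The vector is turned into scalar test functions by Khinchine's inequality, as in \cite{Lue}. Beyond basic properties of the ball and of $H^p$, the only other results we quote are the admissible maximal theorem and, for Theorem \ref{mt1} alone, the description of $BMOA$ by Carleson measures.

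Section \ref{s2} collects the background, and Sections \ref{s3}, \ref{s4} and \ref{s5} contain the proofs of the three theorems. The constants implied in $\lesssim$ and $\asymp$ depend only on $n$ and on the exponents.

\section{Background}\label{s2}
Let $\cA$ be the space of functions holomorphic in a neighbourhood of $\cBn$. For a vector $F=(f_1,\dots,f_M)$ of holomorphic functions, $|F|$ is the Euclidean norm, $\|F\|_{H^p}$ is defined as in the scalar case, and $R$ and $J_g$ act on each component. We put $F_w(z)=F(wz)$ for $w\in\mathbb C$, $|w|\le1$. The norm of $L^s(\Sn,\sigma)$ is written $\|\cdot\|_s$.

We recall from \cite[Theorem 4.17]{Zhu} the first of the estimates
\begin{equation}\label{growth}
|f(z)|\le\frac{\|f\|_{H^p}}{(1-|z|^2)^{n/p}},\qquad
|Rf(z)|\lesssim\frac{\|f\|_{H^p}}{(1-|z|^2)^{1+n/p}};
\end{equation}
the second follows from it by Cauchy's inequality.

\subsection{Admissible maximal functions}
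For $\zeta\in\Sn$ and $z\in\Bn$ let
\[
\Gamma(\zeta)=\{z\in\Bn:|1-\langle z,\zeta\rangle|<2(1-|z|^2)\},\qquad
I(z)=\{\zeta\in\Sn:z\in\Gamma(\zeta)\}.
\]
The region $\Gamma(\zeta)$ is open and contains the radius $\{t\zeta:0\le t<1\}$. We have $\sigma(I(z))\asymp(1-|z|^2)^n$, and $|1-\langle z,w\rangle|^{1/2}$ satisfies the triangle inequality on $\cBn$ \cite[Section 5.1]{Rud}. Consequently,
\begin{equation}\label{geom}
|1-\langle z,a\rangle|\le8(1-|a|^2)\quad\text{if } I(z)\cap I(a)\ne\emptyset\text{ and }|z|\ge|a|.
\end{equation}
For $\phi$ continuous on $\Bn$ put $\phi^*(\zeta)=\sup_{\Gamma(\zeta)}|\phi|$, and for $v\in L^1(\Sn)$ put
\[
P[v](z)=\int_{\Sn}\frac{(1-|z|^2)^n}{|1-\langle z,\zeta\rangle|^{2n}}\,v(\zeta)\,d\sigma(\zeta).
\]
The maximal theorem \cite[Theorems 5.4.10 and 5.6.5]{Rud} reads as follows.

\begin{otherth}\label{max}
If $1<s<\infty$, then $\|P[v]^*\|_s\lesssim\|v\|_s$. If $0<p<\infty$ and $f\in H^p$, then $\|f^*\|_p\lesssim\|f\|_{H^p}$.
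\end{otherth}

\subsection{Green's formula and Hardy--Stein inequalities}
Let
\[
L=R\overline R=\sum_{j,k}z_j\bar z_k\frac{\partial^2}{\partial z_j\,\partial\bar z_k},
\]
and define a measure on $\Bn$, in polar coordinates, by
\[
dm(t\zeta)=4\log\frac1t\,\frac{dt}{t}\,d\sigma(\zeta).
\]
If $U$ is $C^2$ near $\cBn$, the Laplacian of the slice $w\mapsto U(w\zeta)$ is $4|w|^{-2}LU(w\zeta)$. Green's formula in the disc, integrated over $\zeta\in\Sn$, therefore gives
\begin{equation}\label{green}
\int_{\Sn}U\,d\sigma=U(0)+\int_{\Bn}LU\,dm.
\end{equation}

Let $\cP$ be the class of functions $U\ge0$, of class $C^2$ near $\cBn$, such that
\[
LU\ge0\quad\text{and}\quad|RU|^2\le U\,LU\qquad\text{on }\Bn.
\]
For $U>0$ this means that $\log U$ is subharmonic on every slice. By Cauchy--Schwarz, $\cP$ is closed under linear combinations with positive coefficients. It contains $|F|^2$ whenever $F$ has components in $\cA$, and $L|F|^2=|RF|^2$. If $U\in\cP$ is strictly positive and $c>0$, then
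\[
L(U^c)=cU^{c-1}\big(LU+(c-1)|RU|^2/U\big).
\]
This shows that $U^c\in\cP$ and that
\begin{equation}\label{power}
\min(c,c^2)\,U^{c-1}LU\le L(U^c)\le\max(c,c^2)\,U^{c-1}LU.
\end{equation}
Apply \eqref{green} and \eqref{power} to $(\varepsilon+|F|^2)^{p/2}$, with $F\not\equiv0$, and let $\varepsilon\downarrow0$, using monotone convergence if $p\le2$ and dominated convergence if $p>2$. The result is the vector form of the Hardy--Stein inequalities:
\begin{equation}\label{HS}
\|F\|_{H^p}^p\asymp|F(0)|^p+\int_{\Bn}|F|^{p-2}|RF|^2\,dm,\qquad0<p<\infty.
\end{equation}

\subsection{Carleson measures and $BMOA$}
The space $BMOA$ consists of the $g\in H^1$ whose mean oscillations over the sets $\{\xi\in\Sn:|1-\langle\xi,\zeta\rangle|<\delta\}$ are bounded. As $g(0)=0$, we take their supremum as $\|g\|_{BMOA}$. Put $d\mu_g=|Rg|^2\,dm$ and
\[
K_p(g)=\sup\Big\{\int_{\Bn}|f|^p\,d\mu_g:\ f\in\cA,\ \|f\|_{H^p}=1\Big\}.
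\]
The next statement combines the Carleson--H\"ormander embedding theorem with the Carleson measure description of $BMOA$; see \cite[Chapter 5]{Zhu}.

\begin{otherth}\label{bmo}
For $0<p<\infty$ one has $K_p(g)\asymp\|g\|_{BMOA}^2$.
\end{otherth}

This is usually stated for all $f\in H^p$, and with $1-|z|^2$ times the volume measure in place of $m$. The first change is harmless by Fatou's lemma. So is the second: $h(t)=t^{-2}\int_{\Sn}(|f|^p|Rg|^2)(t\zeta)\,d\sigma(\zeta)$ is nondecreasing, by subharmonicity on slices, so both versions of the integral are comparable to $\int_{1/2}^1h(t)(1-t)\,dt$.

\subsection{Dilations}
Given $p$ and $q$, let
\[
N(g)=\sup\{\|J_gf\|_{H^q}:\ f\in\cA,\ \|f\|_{H^p}=1\}.
\]
The following standard reduction (compare \cite{AC,Pau}) makes all the norms of functions in Sections \ref{s3} and \ref{s5} finite.

\begin{lemma}\label{dil}
For every $g\in H(\Bn)$, $\|J_g\|_{H^p\to H^q}=\sup_{0<\rho<1}N(g_\rho)$.
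\end{lemma}
\begin{proof}
The identity $(J_gf)_\rho=J_{g_\rho}f_\rho$ gives the inequality $\le$. Conversely, fix $f\in\cA$ and $0<t<1$. Since $J_{g_w}f(t\zeta)$ is holomorphic in $w$ for $|w|<1/t$, the function $w\mapsto\int_{\Sn}|J_{g_w}f(t\zeta)|^q\,d\sigma(\zeta)$ is subharmonic there. For $|w|=1$ we have $J_{g_w}f=(J_gf_{\bar w})_w$, so this function is at most $\|J_g\|^q_{H^p\to H^q}\|f\|_{H^p}^q$ on the unit circle. By the maximum principle, the same bound holds at $w=\rho$.
\end{proof}

We also have $\|g\|_X=\sup_\rho\|g_\rho\|_X$ for $X=H^r$ and $X=BMOA$, both sides being infinite when $g\notin X$. For $BMOA$, note that $g_\rho$ is an average of rotations of $g$, and that a bound on $\|g_\rho\|_{BMOA}$ forces $g\in H^1$, hence $g_\rho\to g$ in $L^1(\Sn)$. Thus \emph{for Theorems \ref{mt1} and \ref{mt3} it suffices to prove that $N(g)\asymp\|g\|_X$ for nonzero $g\in\cA$.}

\section{Proof of Theorem \ref{mt1}}\label{s3}
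We follow the scheme of \cite{Pau}, but apply \eqref{HS} to the pair $(f,J_gf)$, which removes the need for the area function. Let $g\in\cA$ be nonzero and $K=K_p(g)$, so that $0<K<\infty$. By Theorem \ref{bmo}, we must show that $N(g)^2\asymp K$. Take $f\in\cA$ with $\|f\|_{H^p}=1$, and put $u=J_gf$ and $F=(f,u)$. By \eqref{form},
\[
|RF|^2=|Rf|^2+|f|^2|Rg|^2.
\]

\subsection{Sufficiency}
Multiply $g$ by a constant so that $K=1$. If $p\ge2$, then \eqref{HS} and H\"older's inequality give
\[
\|u\|_{H^p}^p\lesssim\int_{\Bn}|u|^{p-2}|f|^2\,d\mu_g\le\|u\|_{H^p}^{p-2}.
\]
If $p<2$, then $|F|^{p-2}\le|f|^{p-2}$, and \eqref{HS}, applied to $F$ and then to $f$, gives
\[
\|u\|^p_{H^p}\le\|F\|_{H^p}^p\lesssim|f(0)|^p+\int_{\Bn}|f|^{p-2}|Rf|^2\,dm+\int_{\Bn}|f|^p\,d\mu_g\lesssim1.
\]
In both cases $N(g)\lesssim1$.

\subsection{Necessity}
We now know that $N(g)$ is finite, and it is positive because $J_g1=g$. This time normalize $g$ by $N(g)^p=1/2$. At the points where $|f|>|u|$ we have $|F|\asymp|f|$, and hence $|f|^p|Rg|^2\lesssim|F|^{p-2}|RF|^2$. At the other points, $|f|^p\le|u|^p$. Therefore, by \eqref{HS},
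\[
\int_{\Bn}|f|^p\,d\mu_g\le\int_{\Bn}|u|^p\,d\mu_g+C\|F\|_{H^p}^p\le\frac K2+C',
\]
with $C$ and $C'$ depending only on $p$. The supremum over $f$ yields $K\le2C'$. \qed

\section{Proof of Theorem \ref{mt2}}\label{s4}
\subsection{Necessity}
This is the usual test on kernels. For $a\in\Bn$, the function $f(z)=(1-|a|^2)^{n/p}(1-\langle z,a\rangle)^{-2n/p}$ has norm one in $H^p$. By \eqref{form} and \eqref{growth},
\[
\frac{|Rg(a)|}{(1-|a|^2)^{n/p}}=|R(J_gf)(a)|\lesssim\frac{\|J_g\|_{H^p\to H^q}}{(1-|a|^2)^{1+n/q}}.
\]
Hence $\|g\|_{\Lambda(\alpha)}\lesssim\|J_g\|_{H^p\to H^q}$. If $\alpha>1$ and $J_g$ is bounded, then $Rg$ tends to zero at the boundary and so vanishes identically. This proves (b).

\subsection{Sufficiency}
We use Hedberg's pointwise argument \cite{Hed}, which appears in \cite{Sha} for dyadic paraproducts. Let $\|g\|_{\Lambda(\alpha)}=\|f\|_{H^p}=1$. Since $Rg(0)=0$, the Schwarz lemma on $\{|z|\le1/2\}$ shows that $|Rg(z)|\lesssim|z|(1-|z|)^{\alpha-1}$ on $\Bn$. For $\zeta\in\Sn$ and $0<\rho<1$, by \eqref{growth},
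\begin{align*}
|J_gf(\rho\zeta)|&\lesssim\int_0^1|f(t\zeta)|\,(1-t)^{\alpha-1}\,dt\\
&\le\int_0^\infty\min\big(f^*(\zeta),x^{-n/p}\big)\,x^{\alpha-1}\,dx=C f^*(\zeta)^{1-\alpha p/n}.
\end{align*}
Here $C=C(n,p,q)$ is finite because $0<\alpha<n/p$. As $1-\alpha p/n=p/q$, Theorem \ref{max} gives $\|J_gf\|_{H^q}^q\lesssim\|f^*\|_p^p\lesssim1$. \qed

\section{Proof of Theorem \ref{mt3}}\label{s5}
We may assume that $g\in\cA$ and $\|g\|_{H^r}=1$, and we must show that $N(g)\asymp1$. Put $\theta=r/p$, so that $r/q=1+\theta$.

\subsection{A comparison lemma}
Both inequalities will come from the following.

\begin{lemma}\label{comp}
Let $U,V\in\cP$ satisfy $U(0)\le V(0)$ and $LU\le LV$ on $\Bn$. Then, for every $c>0$,
\[
\int_{\Sn}U^c\,d\sigma\lesssim\int_{\Sn}V^c\,d\sigma,
\]
with a constant depending only on $c$.
\end{lemma}
\begin{proof}
Adding $\varepsilon>0$ to both functions, we may assume that they are strictly positive. By \eqref{green}, if $\Psi(0)\ge0$ and $L\Psi\ge0$, then $\int_{\Sn}\Psi\,d\sigma\ge0$.

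For $c\le1$ take $\Psi=\frac2cV^c-(U+V)^c$. Then $\Psi(0)\ge0$, and \eqref{power} gives
\[
L\big((U+V)^c\big)\le c(U+V)^{c-1}(LU+LV)\le2cV^{c-1}LV\le\tfrac2c\,L(V^c).
\]
Thus $\int_{\Sn}U^c\,d\sigma\le\frac2c\int_{\Sn}V^c\,d\sigma$.

For $c>1$ take $\Psi=(U+\lambda V)^c-(2U)^c$ with $\lambda=c\,2^c$. Again $\Psi(0)\ge0$, and \eqref{power} gives
\[
L\big((U+\lambda V)^c\big)\ge c(U+\lambda V)^{c-1}\lambda LV\ge c\lambda\,U^{c-1}LU\ge2^cL(U^c).
\]
Thus $2\|U\|_c\le\|U+\lambda V\|_c\le\|U\|_c+\lambda\|V\|_c$.
\end{proof}

\subsection{Sufficiency}
Let $f\in\cA$ with $\|f\|_{H^p}=1$, and put
\[
W=(1+|f|^2)^{1/\theta}+|g|^2.
\]
Then $W\in\cP$, $W^\theta\ge|f|^2$ and $LW\ge|Rg|^2$. By \eqref{power} and \eqref{form},
\[
L(W^{1+\theta})\ge W^\theta LW\ge|f|^2|Rg|^2=L|J_gf|^2.
\]
Lemma \ref{comp}, with $U=|J_gf|^2$, $V=W^{1+\theta}$ and $c=q/2$, gives
\[
\|J_gf\|_{H^q}^q\lesssim\int_{\Sn}W^{r/2}\,d\sigma\lesssim\int_{\Sn}\big(1+|f|^p+|g|^r\big)\,d\sigma=3.
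\]

\subsection{Necessity}
The test function is supplied by the next lemma, whose proof is given in Section \ref{pf}.

\begin{lemma}\label{major}
Let $0<p<\infty$, let $\phi:\Bn\to(0,\infty)$ be continuous, and let $E\subset\Bn$ be compact and nonempty. There is a finite vector $F=(f_1,\dots,f_M)$ with components in $\cA$ such that
\[
|F|\ge\phi\ \text{ on }E,\qquad\|F\|_{H^p}\lesssim\|\phi^*\|_p.
\]
The constant depends only on $n$ and $p$.
\end{lemma}

Fix $0<\rho<1$, and apply the lemma to $\phi=(1+|g|)^\theta$ and $E=\{|z|\le\rho\}$. By Theorem \ref{max}, $\|\phi^*\|_p^p=\|1+g^*\|_r^r\lesssim1$. So we obtain $F$ with
\[
|F_\rho|\ge|g_\rho|^\theta\ \text{ on }\Bn,\qquad\|F\|_{H^p}\lesssim1.
\]
Put $G=J_gF$. For independent uniform random signs $\varepsilon_j$, Khinchine's inequality states that $\mathbb E|\sum_j\varepsilon_jx_j|^s\asymp|x|^s$ for $x\in\mathbb C^M$ and $0<s<\infty$, with constants depending only on $s$. Let $f_\varepsilon=\sum_j\varepsilon_jf_j$. Using this inequality on $\Sn$ with $s=q$ and $s=p$, and Jensen's inequality in between, we get
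\[
\|G\|_{H^q}^q\asymp\mathbb E\|J_gf_\varepsilon\|_{H^q}^q\le N(g)^q\big(\mathbb E\|f_\varepsilon\|_{H^p}^p\big)^{q/p}\asymp N(g)^q\|F\|_{H^p}^q\lesssim N(g)^q.
\]

Now let $U=|g_\rho|^{2+2\theta}$ and $V=(1+\theta)^2|G_\rho|^2$. The function $U$ is $C^2$ because $\theta>0$, and it satisfies $|RU|^2=U\,LU$. Both functions lie in $\cP$ and vanish at $0$, and by \eqref{form}
\[
LU=(1+\theta)^2|g_\rho|^{2\theta}|Rg_\rho|^2\le(1+\theta)^2|F_\rho|^2|Rg_\rho|^2=LV.
\]
Lemma \ref{comp} with $c=q/2$ gives
\[
\|g_\rho\|_{H^r}^r\lesssim\|G_\rho\|_{H^q}^q\le\|G\|_{H^q}^q\lesssim N(g)^q,
\]
with constants independent of $\rho$. Letting $\rho\to1$, we conclude that $1\lesssim N(g)$. \qed

\subsection{Proof of Lemma \ref{major}}\label{pf}
Fix an integer $k$ such that $s=kp/2>1$, and put $\psi=\phi^{2/k}$. It is enough to find finitely many $h_j\in\cA$ for which $\Phi=\sum_j|h_j|^2$ satisfies
\begin{equation}\label{goal}
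\Phi\ge\psi\ \text{ on }E,\qquad\|\Phi\|_s\lesssim\|\psi^*\|_s.
\end{equation}
Indeed, the vector $F$ of all ordered products $h_{j_1}\cdots h_{j_k}$ then has $|F|^2=\Phi^k\ge\phi^2$ on $E$, and $\|F\|^p_{H^p}=\|\Phi\|_s^s\lesssim\|\psi^*\|_s^s=\|\phi^*\|_p^p$.

\subsubsection{Step 1: choice of points}
Let $E_1=E$. As long as the compact set $E_j$ is nonempty, choose $a_j\in E_j$ of least modulus, and remove from $E_j$ the open neighbourhood
\[
\{z\in\Bn:\ I(z)\cap I(a_j)\ne\emptyset,\ \psi(z)<2\psi(a_j)\}
\]
of $a_j$ to obtain $E_{j+1}$. If $i<j$ and $a_i,a_j\in\Gamma(\zeta)$, then $\psi(a_j)\ge2\psi(a_i)$, because $a_j$ was not removed at step $i$. Summing a geometric series, we find that
\begin{equation}\label{sum}
\sum_{j:\,a_j\in\Gamma(\zeta)}\psi(a_j)\le2\min\big(\psi^*(\zeta),\max_E\psi\big),\qquad\zeta\in\Sn.
\end{equation}
Integration gives $\sum_j\psi(a_j)\,\sigma(I(a_j))\le2\max_E\psi$. The terms of this sum are bounded away from zero since $E$ is compact, so the process exhausts $E$ in finitely many steps. Define
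\[
h_j(z)=\sqrt{2\psi(a_j)}\,\Big(\frac{8(1-|a_j|^2)}{1-\langle z,a_j\rangle}\Big)^n.
\]
If $z\in E$ was removed at step $j$, then $|z|\ge|a_j|$ and $I(z)\cap I(a_j)\ne\emptyset$. Hence $|h_j(z)|^2\ge2\psi(a_j)>\psi(z)$ by \eqref{geom}, which is the first half of \eqref{goal}.

\subsubsection{Step 2: the norm}
Let $v\ge0$ with $\|v\|_{s'}=1$, where $1<s'<\infty$ is the exponent conjugate to $s$. Since $P[v](a_j)\le P[v]^*$ on $I(a_j)$, we obtain from \eqref{sum}, H\"older's inequality and Theorem \ref{max} that
\begin{align*}
\int_{\Sn}\Phi\,v\,d\sigma&=2\cdot8^{2n}\sum_j\psi(a_j)\,(1-|a_j|^2)^n\,P[v](a_j)\\
&\lesssim\sum_j\psi(a_j)\int_{I(a_j)}P[v]^*\,d\sigma
\le2\int_{\Sn}\psi^*\,P[v]^*\,d\sigma\lesssim\|\psi^*\|_s.
\end{align*}
The supremum over $v$ gives the second half of \eqref{goal}. \qed

\end{document}
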